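\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}

\begin{document}

\title{A short proof of strong convergence of gradual time reversal in a resonant cavity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gradual time reversal recovers the initial pressure in a cavity with reflecting walls by sending the boundary measurements back into the cavity under a slowly varying cut-off. Holman and Kunyansky proved that the method converges weakly in $H^1$ when the Neumann and mixed spectra of the cavity are disjoint. By a separate argument, they proved strong convergence in a disk. We obtain both theorems from one short argument: for a single mode, adding one explicit term to the error leaves a wave with a source of second order, and the energy inequality does the rest. The convergence turns out to be strong in general, under a weaker spectral condition which is also necessary.
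\end{abstract}

\section*{Introduction}

In thermo- and photoacoustic tomography an electromagnetic pulse creates a pressure distribution in a body, and this distribution is to be found from the acoustic wave recorded on a surrounding surface~\cite{KK}. In free space the wave eventually leaves the body, so one can solve the wave equation backwards from a state of rest. Between reflecting walls the energy is conserved, and no such state is available.

Holman and Kunyansky~\cite{HK} overcame this difficulty by multiplying the data on $[0,T]$ by a smooth cut-off before reversing them. Their main result \cite[Theorem 1]{HK} is that this \emph{gradual time reversal} converges weakly in $H^1$ as $T\to\infty$, provided that the forward and the reversed problems have no common eigenfrequency. The proof expands the error in two systems of eigenfunctions, bounds the resulting oscillatory integrals by the Fourier transform, and sums the bounds using the asymptotics of the eigenvalues. For a disk they obtain strong convergence \cite[Theorem 2]{HK}; this step requires, in addition, uniform estimates on the spacing of the zeros of Bessel functions and of their derivatives.

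Other methods for reflecting walls include a Fourier algorithm for a rectangular cavity~\cite{KHC}, the averaged sharp time reversal of Stefanov and Yang~\cite{SY}, a control-theoretic approach~\cite{AM}, and time reversal with dissipative boundary conditions~\cite{NK,CO}. The closest is~\cite{SY}, where the error is written as a time average of products of wave groups and is shown to be a contraction for a fixed $T$, under geometric assumptions. These works treat different algorithms, and we know of no other proof of the theorems of~\cite{HK}.

Here we prove both theorems at once, with strong convergence in each. From~\cite{HK} we take the equation for the error and the observation that the error stays bounded; both are derived below in a few lines. Boundedness reduces the problem to a single Neumann mode. For that mode we cancel the leading part of the source by a corrector obtained from one Helmholtz equation. No double series, oscillatory integrals, eigenvalue asymptotics or spacing estimates are needed. The devices themselves are classical. Gaining a power of a slow parameter by means of the reduced resolvent goes back to Kato's proof of the adiabatic theorem~\cite{Kato}. Combining a uniform bound with a splitting into kernel and range follows F.~Riesz's proof of the mean ergodic theorem (see \cite[Section II.5]{RS}). Smoothly windowed time-harmonic sources are also used to solve the Helmholtz equation numerically~\cite{Stolk}.

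Section~\ref{S:form} sets up the problem. Section~\ref{S:general} contains the proof, followed by a formula for the limit when the spectral condition fails. Disks and rectangles are treated in Section~\ref{S:particular}. The proofs in~\cite{HK} also yield rates of decay which are not part of the statements of the theorems. We recover these rates in the Appendix, on which nothing else depends.

\section{Formulation of the problem\label{S:form}}

Let $\Omega\subset\mathbb{R}^d$ be a bounded domain with boundary $\Sigma$, and let the speed of sound satisfy $0<c_{\min}\le c(x)\le c_{\max}$. An initial pressure $f\in H^1(\Omega)$ generates the wave $u$ determined by
\begin{equation}
\left\{
\begin{array}{ll}
u''=c^2\Delta u & \text{in }\Omega,\\
u(0)=f,\quad u'(0)=0, & \\
\partial u/\partial\mathbf{n}=0 & \text{on }\Sigma.
\end{array}\right. \label{E:forward}
\end{equation}
Here $u(t)=u(t,\cdot)$, and primes denote derivatives in $t$. The wave is recorded on a set $\Sigma_1\subseteq\Sigma$.

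Fix a real function $\alpha\in C^\infty[0,1]$ which equals $1$ near $0$ and vanishes to infinite order at $1$. For a measurement time $T\ge1$ put $\varepsilon=1/T$ and $a(t)=\alpha(\varepsilon t)$. The result of gradual time reversal is $v_\varepsilon(0)$, where $v_\varepsilon$ solves on $[0,T]$ the problem
\begin{equation}
\left\{
\begin{array}{ll}
v_\varepsilon''=c^2\Delta v_\varepsilon & \text{in }\Omega,\\
v_\varepsilon(T)=v_\varepsilon'(T)=0, & \\
v_\varepsilon=au & \text{on }\Sigma_1,\\
\partial v_\varepsilon/\partial\mathbf{n}=0 & \text{on }\Sigma\setminus\Sigma_1.
\end{array}\right. \label{E:reverse}
\end{equation}
The question is whether the error
\[
K_\varepsilon f\equiv v_\varepsilon(0)-f,
\]
which is linear in $f$, tends to zero with $\varepsilon$.

\section{Gradual time reversal: a general cavity\label{S:general}}

\subsection{Standard facts about the wave equation}

We use the weighted inner product and norms
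\[
\langle g,h\rangle=\int_\Omega c^{-2}g\overline{h}\,dx,\qquad
\|g\|^2=\langle g,g\rangle,\qquad
\|g\|_{H^1}^2=\|g\|^2+\int_\Omega|\nabla g|^2dx.
\]
Let $V$ be the closed subspace of $H^1(\Omega)$ consisting of the functions that vanish on $\Sigma_1$. The form $\int_\Omega|\nabla g|^2dx$ defines two self-adjoint realizations of $-c^2\Delta$. With form domain $H^1(\Omega)$ it gives the Neumann operator, and with form domain $V$ it gives the operator $L$ with mixed boundary conditions.

All we need from the geometry is the following, which is used in~\cite{HK} as well. The Neumann operator has an orthonormal basis of eigenfunctions $\varphi_n$ with eigenvalues $\lambda_n^2$, where $0\le\lambda_n\to\infty$. The operator $L$ has such a basis $\psi_k$ with eigenvalues $\nu_k^2$, where $0<\nu_1\le\nu_k\to\infty$. This holds, for example, if $\Sigma$ is Lipschitz and $\Sigma_1$ has positive surface measure.

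With $f_n=\langle f,\varphi_n\rangle$, the series $f=\sum f_n\varphi_n$ converges in $H^1(\Omega)$, and $\|f\|_{H^1}^2=\sum(1+\lambda_n^2)|f_n|^2$. The solution of (\ref{E:forward}) is $u(t)=\sum f_n\cos(\lambda_nt)\varphi_n$, so that
\begin{equation}
\|u(t)\|\le\|f\|_{H^1},\qquad \|u'(t)\|\le\|f\|_{H^1}. \label{E:ubound}
\end{equation}

All solutions are weak solutions of class $C([0,T];H^1)\cap C^1([0,T];L_2)$, with test functions from $H^1(\Omega)$ in (\ref{E:forward}) and from $V$ elsewhere. For $G\in C([0,T];L_2)$, the problem
\begin{equation}
z''+Lz=G,\qquad z(t)\in V,\qquad z(T)=z'(T)=0 \label{E:source}
\end{equation}
has exactly one solution, and Duhamel's formula gives
\begin{equation}
L^{1/2}z(0)=\int_0^T\sin(tL^{1/2})\,G(t)\,dt. \label{E:Duhamel}
\end{equation}
For $g\in V$ we have $\|g\|_{H^1}\le\kappa\|L^{1/2}g\|$ with $\kappa=(1+\nu_1^{-2})^{1/2}$. Hence (\ref{E:Duhamel}) implies the usual energy inequality
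\begin{equation}
\|z(0)\|_{H^1}\le\kappa\int_0^T\|G(t)\|\,dt. \label{E:energy}
\end{equation}

\subsection{Convergence of the reconstruction}

The function $w=v_\varepsilon-au$ vanishes on $\Sigma_1$, and $w(0)=K_\varepsilon f$. By (\ref{E:forward}), (\ref{E:reverse}) and the product rule, it solves a problem of the form (\ref{E:source}):
\begin{equation}
w''+Lw=-2a'u'-a''u,\qquad w(T)=w'(T)=0. \label{E:w}
\end{equation}
The source has size $O(\varepsilon)$ and acts for a time $1/\varepsilon$. We apply the energy inequality twice: first to $w$ itself, and then to a corrected function whose source has size $O(\varepsilon^2)$.

\subsubsection{A uniform bound}

Inserting (\ref{E:ubound}) and (\ref{E:w}) into (\ref{E:energy}), and substituting $s=\varepsilon t$, we get the following version of \cite[Proposition 1]{HK}.

\begin{proposition}\label{P:bound}
For all $f\in H^1(\Omega)$ and $0<\varepsilon\le1$,
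\[
\|K_\varepsilon f\|_{H^1}\le C_0\|f\|_{H^1},\qquad
C_0=\kappa\int_0^1\bigl(2|\alpha'(s)|+|\alpha''(s)|\bigr)\,ds.
\]
\end{proposition}

\subsubsection{Strong convergence\label{S:strong}}

Assume that
\begin{equation}
\langle\varphi_n,\psi_k\rangle=0\quad\text{whenever}\quad\lambda_n=\nu_k. \label{E:cond}
\end{equation}
This is trivially true under the hypothesis of \cite[Theorem 1]{HK}, which is that $\lambda_n\ne\nu_k$ for all $n$ and $k$.

Let $f=\varphi_n$, and write $\varphi=\varphi_n$, $\lambda=\lambda_n$. Put
\[
b(t)=a(t)\cos\lambda t,\qquad D=\partial_t^2+\lambda^2.
\]
Since $u=\cos(\lambda t)\varphi$, equation (\ref{E:w}) becomes
\begin{equation}
w''+Lw=-(Db)\varphi. \label{E:mode}
\end{equation}
Each application of $D$ to $b$ gains a factor $\varepsilon$. Indeed, the identity $D(e^{i\lambda t}g)=e^{i\lambda t}(\partial_t+2i\lambda)g'$ gives, for $j\ge1$,
\begin{equation}
D^jb=\operatorname{Re}\bigl[e^{i\lambda t}(\partial_t+2i\lambda)^ja^{(j)}\bigr],
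\qquad |D^jb|\le C_j(1+\lambda)^j\varepsilon^j, \label{E:Db}
\end{equation}
with $C_j$ depending only on $j$ and $\alpha$. The same formula shows that $Db$ vanishes to infinite order at $t=0$ and at $t=T$.

Condition (\ref{E:cond}) says that $\varphi$ is orthogonal to the kernel of $L-\lambda^2$. The spectrum of $L$ is discrete, so there is a function $h$ in the domain of $L$, independent of $\varepsilon$, with
\[
(L-\lambda^2)h=\varphi.
\]
Consider the corrected function
\[
z=w+(Db)h.
\]
It takes values in $V$ and has the same Cauchy data as $w$ at $t=0$ and at $t=T$. By (\ref{E:mode}),
\begin{equation}
z''+Lz=-(Db)\varphi+(Db)''h+(Db)(\lambda^2h+\varphi)=(D^2b)h. \label{E:key}
\end{equation}
Therefore (\ref{E:energy}) and (\ref{E:Db}) yield
\[
\|K_\varepsilon\varphi\|_{H^1}=\|z(0)\|_{H^1}\le\kappa C_2(1+\lambda)^2\|h\|\,\varepsilon\longrightarrow0.
\]

For an arbitrary $f\in H^1(\Omega)$ and every $N$, this and Proposition~\ref{P:bound} give
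\[
\limsup_{\varepsilon\to0}\|K_\varepsilon f\|_{H^1}\le C_0\Bigl\|f-\sum_{n\le N}f_n\varphi_n\Bigr\|_{H^1}.
\]
Letting $N\to\infty$ completes the proof of the main result.

\begin{theorem}\label{T:main}
Suppose that $\lambda_n\ne\nu_k$ for all $n$ and $k$ or, more generally, that (\ref{E:cond}) holds. Then for every $f\in H^1(\Omega)$ the reconstruction $v_\varepsilon(0)$ converges to $f$ strongly (and hence weakly) in $H^1(\Omega)$ as $T=1/\varepsilon\to\infty$.
\end{theorem}

\subsubsection{The limit in the presence of resonances}

One more term in the corrector removes the need for (\ref{E:cond}). Let $P_n$ be the orthogonal projection onto the kernel of $L-\lambda_n^2$. In the notation of Section~\ref{S:strong}, solve $(L-\lambda^2)h=\varphi-P_n\varphi$ and put
\[
z=w+(Db)h+bP_n\varphi.
\]
Since $(\partial_t^2+L)(bP_n\varphi)=(Db)P_n\varphi$, we again have $z''+Lz=(D^2b)h$ and $z(T)=z'(T)=0$. Now $z(0)=K_\varepsilon\varphi+P_n\varphi$, so $K_\varepsilon\varphi_n\to-P_n\varphi_n$ in $H^1(\Omega)$.

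The operators $K_\varepsilon$ are uniformly bounded and converge on a dense subspace. They therefore converge strongly to a bounded operator $K_0$ on $H^1(\Omega)$, and $K_0f=-\sum f_nP_n\varphi_n$. Grouping the terms with equal $\lambda_n$ and using the orthogonality of distinct eigenspaces of $L$, we see that $\|K_0f\|\le\|f\|$. As $C_0^\infty(\Omega)$ is dense in $L_2(\Omega)$, the operator $K_0$ can vanish on $C_0^\infty(\Omega)$ only if $P_n\varphi_n=0$ for all $n$, which is (\ref{E:cond}). This proves the next statement, in which the residual error found in \cite[Section 2.2.3]{HK} appears as a limit in norm.

\begin{theorem}\label{T:limit}
Without assuming (\ref{E:cond}), for every $f\in H^1(\Omega)$,
\[
\lim_{\varepsilon\to0}v_\varepsilon(0)=f-\sum_n f_nP_n\varphi_n\qquad\text{strongly in }H^1(\Omega).
\]
The limit equals $f$ for all $f\in C_0^\infty(\Omega)$ if and only if (\ref{E:cond}) holds.
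\end{theorem}

\section{Particular cases\label{S:particular}}

For a given cavity it remains only to check (\ref{E:cond}). In this section $c\equiv1$.

\subsection{Circular cavity}

Let $\Omega$ be the unit disk and $\Sigma_1=\Sigma$. Up to normalization, the $\psi_k$ are the functions $J_{|m|}(\nu r)e^{im\theta}$ with $m\in\mathbb{Z}$, $\nu>0$ and $J_{|m|}(\nu)=0$. The $\varphi_n$ are the constant and the functions $J_{|m|}(\lambda r)e^{im\theta}$ with $\lambda>0$ and $J_{|m|}'(\lambda)=0$. Eigenfunctions with different $m$ are orthogonal. For equal $m$ we have $\lambda\ne\nu$, since a non-zero solution of Bessel's equation cannot vanish together with its derivative at a positive point. Thus (\ref{E:cond}) holds, and Theorem~\ref{T:main} contains \cite[Theorem 2]{HK}:

\begin{theorem}
In the unit disk with $c\equiv1$ and data on the whole circle, $v_\varepsilon(0)\to f$ strongly in $H^1(\Omega)$ for every $f\in H^1(\Omega)$.
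\end{theorem}

\subsection{Rectangular cavity}

\subsubsection{Full data}

Let $\Omega=(0,A)\times(0,B)$ and $\Sigma_1=\Sigma$. The two systems of eigenfunctions are, up to normalization,
\[
\cos\frac{\pi nx_1}{A}\cos\frac{\pi lx_2}{B}\quad(n,l\ge0),\qquad
\sin\frac{\pi kx_1}{A}\sin\frac{\pi mx_2}{B}\quad(k,m\ge1).
\]
The integral $\int_0^\pi\cos ns\,\sin ks\,ds$ is non-zero exactly when $n-k$ is odd. Hence (\ref{E:cond}) fails if and only if
\[
\frac{A^2}{B^2}=\frac{n^2-k^2}{m^2-l^2}
\]
for some indices with $n-k$ and $m-l$ odd. The right side is a ratio of odd integers. Conversely, any positive ratio of odd integers can be written as $(2k+1)/(2l+1)$ with $k\ge1$, $l\ge0$, and so arises from $n=k+1$, $m=l+1$.

Consequently, $v_\varepsilon(0)\to f$ for all $f$ exactly when $A^2/B^2$ is not a ratio of two odd integers. In particular, irrationality of $A^2/B^2$ is sufficient. Irrationality of $A/B$, the condition given in \cite[Section 3.2.1]{HK}, is not, as $A=1$, $B=\sqrt3$ shows.

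\subsubsection{Partial data}

Let $\Omega=(0,\pi)^2$, with $\Sigma_1$ one of the sides. As noted in~\cite{HK}, the Neumann eigenvalues are integers, while the mixed eigenvalues $(k+\frac12)^2+m^2$ are not. By Theorem~\ref{T:main}, the weak convergence established there is in fact strong.

\section*{Appendix}

We show here that (\ref{E:Db}) also gives the rates that occur in the proofs of~\cite{HK}. The rate in the disk needs a spacing estimate of the kind proved in the Appendix of~\cite{HK}. We obtain one from the classical Pr\"ufer substitution.

\begin{lemma}\label{L:zeros}
For an integer $m\ge0$, any two distinct points of the set
\[
Z_m=\{0\}\cup\{x>0:\ J_m(x)J_m'(x)=0\}
\]
are at distance at least $1$.
\end{lemma}

\begin{proof}
All positive zeros of $J_m$ and $J_m'$ exceed $\max(m,1)$. For $m\ge1$ see \cite[Section 15.3]{Watson}; for $m=0$, recall that $J_0'=-J_1$ and that the first zero of $J_0$ is $2.40\ldots$ This takes care of the point $0$.

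For $x>\max(m,1)$ write $J_m=\rho\sin\omega$ and $J_m'=\rho\cos\omega$, with $\rho>0$ and $\omega$ smooth. Bessel's equation gives
\[
\omega'=1-\frac{m^2}{x^2}\sin^2\omega+\frac{\sin2\omega}{2x}\le\frac32.
\]
The positive points of $Z_m$ are those where $\sin2\omega=0$, and at each of them $\omega'>0$. So $\omega$ increases by exactly $\pi/2$ between consecutive points, and their distance is at least $\pi/3>1$.
\end{proof}

\begin{proposition}
Let $M\ge2$ be an integer, $0<\varepsilon\le1$ and $f\in H^1(\Omega)$. If (\ref{E:cond}) holds, then for each $k$
\[
|\langle K_\varepsilon f,\psi_k\rangle|\le C(M,k)\,\varepsilon^M\|f\|_{H^1}.
\]
In the unit disk with $c\equiv1$ and $\Sigma_1=\Sigma$,
\[
\|K_\varepsilon f\|_{H^1}\le C(M)\,\varepsilon^M\|f\|_{H^1}.
\]
The constants do not depend on $f$ or $\varepsilon$.
\end{proposition}

\begin{proof}
Let $b$ and $D$ correspond to $\lambda=\lambda_n$. By (\ref{E:Duhamel}) and (\ref{E:mode}),
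\[
\nu_k\langle K_\varepsilon\varphi_n,\psi_k\rangle=-\langle\varphi_n,\psi_k\rangle\int_0^T(Db)\sin\nu_kt\,dt.
\]
If $\lambda_n=\nu_k$, this is zero by (\ref{E:cond}). Otherwise use $D\sin\nu_kt=(\lambda_n^2-\nu_k^2)\sin\nu_kt$ and integrate by parts. There are no boundary terms, so the integral equals
\[
(\lambda_n^2-\nu_k^2)^{-M}\int_0^T(D^{M+1}b)\sin\nu_kt\,dt.
\]
Apply (\ref{E:Db}) and the inequality $\lambda_n+\nu_k\ge\min(1,\nu_1)(1+\lambda_n)$, and sum over $n$, as Proposition~\ref{P:bound} allows. The result is the basic estimate of \cite[Section 2.2.2]{HK}:
\begin{equation}
\nu_k|\langle K_\varepsilon f,\psi_k\rangle|\le C\varepsilon^M\sum_nS_{kn}(1+\lambda_n)|f_n|,
\qquad S_{kn}=\frac{|\langle\varphi_n,\psi_k\rangle|}{|\lambda_n-\nu_k|^M}. \label{E:rate}
\end{equation}
Here $S_{kn}=0$ if $\lambda_n=\nu_k$, and $C$ depends only on $M$, $\alpha$ and $\nu_1$. The sequence $(1+\lambda_n)|f_n|$ has $\ell^2$ norm at most $\sqrt2\,\|f\|_{H^1}$.

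For fixed $k$ the non-zero differences $|\lambda_n-\nu_k|$ are bounded away from zero, and $\sum_n|\langle\varphi_n,\psi_k\rangle|^2=1$. The first assertion thus follows from (\ref{E:rate}) by the Cauchy--Schwarz inequality.

In the disk, $S_{kn}=0$ unless $\varphi_n$ and $\psi_k$ have the same angular index $m$. The frequencies with a given $m$ are distinct points of $Z_{|m|}$. By Lemma~\ref{L:zeros}, every row sum and every column sum of the matrix $(S_{kn})$ is at most $2\sum_{j\ge1}j^{-2}$. By Schur's test, this number also bounds the norm of the matrix on $\ell^2$. Squaring (\ref{E:rate}) and summing over $k$ gives the second assertion, because $K_\varepsilon f\in V$ and therefore $\|K_\varepsilon f\|_{H^1}^2\le\kappa^2\sum_k\nu_k^2|\langle K_\varepsilon f,\psi_k\rangle|^2$.
\end{proof}

\end{document}
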